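\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\minimize}{minimize}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\tranH}{\mathsf{H}}
\newcommand{\opn}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{\mathsf{F}}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mQ}{\mathbf{Q}}
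\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tH}{\widehat{\mathcal{H}}}
\newcommand{\tHd}{\widehat{\mathcal{H}}^{\dagger}}
\newcommand{\PT}{\mathcal{P}_{T}}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}

\begin{document}

\title{An elementary proof of exact matrix completion\\ under low rank Hankel structure in the Fourier domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Gao and Wei proved that a $d\times n$ matrix whose rows in the Fourier domain generate rank-$r$ Hankel matrices is recovered by a convex program from $\calO(\mu_0dr\log^3(dn))$ random entries, where $\mu_0$ is an average case incoherence parameter. This paper gives a short and self-contained proof of their theorem. Once large entries are discarded, each step of the golfing scheme contracts the spectral norm, and no other norm has to be followed through the iteration. The only concentration estimate is a scalar Chernoff bound, which is proved in the text. The resulting sample size, $\calO(\mu_0dr\log(2n)\log^2(dn))$, is never worse than the original one.
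\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about recovering a matrix $\mX^\natural\in\C^{d\times n}$ from $\calP_\Omega(\mX^\natural)$, where $\Omega\subset[d]\times[n]$ is a random set and $\calP_\Omega$ sets the entries outside $\Omega$ to zero. In the classical model $\mX^\natural$ itself has low rank \cite{CR}. We study a different model, which Chen, Gao and Wei \cite{CGW} drew from seismic data processing.

Fix positive integers with $n_1+n_2=n+1$. For a vector $\vy$ of length $n$, let $\calH(\vy)$ be the $n_1\times n_2$ Hankel matrix with entries $[\calH(\vy)]_{a,b}=\vy_{a+b-1}$. With $\mF$ the $d\times d$ unitary DFT matrix, put
\[
\tH(\mX)=\diag\big(\calH(\ve_1^\tran\mF\mX),\dots,\calH(\ve_d^\tran\mF\mX)\big)\in\C^{dn_1\times dn_2}.
\]
The model asks that the diagonal blocks of $\mZ^\natural=\tH(\mX^\natural)$ have small rank $r$.

\subsection{Methodology}

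The recovery program of \cite{CGW} minimizes the sum of the nuclear norms of the blocks:
\begin{equation}\label{eq:program}
\minimize_{\mX\in\C^{d\times n}}~\nuc{\tH(\mX)}\quad\text{subject to}\quad\calP_\Omega(\mX)=\calP_\Omega(\mX^\natural).
\end{equation}
The main theorem of that paper can be summarized as follows.
\begin{quote}\centering\em
Under average case incoherence, $\calO(\mu_0dr\log^3(dn))$ random entries suffice for \eqref{eq:program} to return $\mX^\natural$.
\end{quote}
The original proof is the only one we know of. It builds a dual certificate by the golfing scheme and follows the residual in three norms: the Frobenius norm, a weighted $\ell_2$ norm and a weighted $\ell_\infty$ norm. This takes four Bernstein-type concentration lemmas, including a restricted isometry on the tangent space, and several supporting estimates.

Our proof follows only the spectral norm, and it rests on two facts.
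\begin{itemize}
\item Projecting any matrix onto the tangent space and averaging its anti-diagonals gives a $d\times n$ matrix whose Frobenius norm is controlled by the spectral norm of the input (Lemma~\ref{lem:project}).
\item Any fixed $d\times n$ matrix has an approximation supported on a random set whose error, after applying $\tH$, has spectral norm controlled by the Frobenius norm of the input (Lemma~\ref{lem:sample}). No entrywise bound is needed, because the large entries have small $\ell_1$ norm and can be dropped.
\end{itemize}
Composing the two gives a contraction. Since it contracts from every starting matrix, it also yields uniqueness, and the restricted isometry is not needed.

\subsection{Related work}

\paragraph{Hankel matrix completion}
For $d=1$, \eqref{eq:program} is the program of Chen and Chi \cite{CC}; see also Ye, Kim, Jin and Lee \cite{YKJL}. The analysis in \cite{CGW} extends that of \cite{CC}, and these two papers are the closest to ours. The norm $\fro{\tHd(\cdot)}$ used below is a multiple of their weighted $\ell_2$ norm. The idea of bounding it through row and column norms is also theirs \cite[Lemmas 4.6, 6.2 and C.2]{CGW}. Lemma~\ref{lem:project} applies that idea to an arbitrary input, which is what closes the iteration in the spectral norm.

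\paragraph{Golfing and truncation}
The golfing scheme is due to Gross \cite{Gross}; see also Recht \cite{Recht}. We use the Bernoulli batches of Y.~Chen \cite{Chen}. Truncation has been combined with golfing in phase retrieval \cite{CLS,GKK}. Balancing the bias of truncation against a Chernoff bound is the usual analysis of the truncated mean \cite{BCL}. Bounding a Toeplitz or Hankel matrix by a trigonometric polynomial is classical as well; see \cite{Meckes} for its use with random entries.

\paragraph{Unstructured matrix completion}
Two recent preprints obtain the optimal sample size for ordinary low rank matrix completion, one by U-statistics \cite{Yan} and one by trace moments \cite{Hariri}. Their theorems do not cover \eqref{eq:program}. We do not try to optimize the logarithmic factors here.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} derives the main theorem from the two facts above, which are proved in Section~\ref{sec:lemmas}. No result from the cited papers is used in the proofs.

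\section{Notation and Preliminaries}\label{sec:prelim}

We write $\opn{\cdot}$, $\fro{\cdot}$ and $\nuc{\cdot}$ for the spectral, Frobenius and nuclear norms. The inner product is $\la\mX,\mY\ra=\trace(\mX\mY^\tranH)$, so that $|\la\mX,\mY\ra|\le\opn{\mX}\nuc{\mY}$. The imaginary unit is $\imath$, and $[n]=\{1,\dots,n\}$. A \emph{$d$-block diagonal matrix} is a matrix $\mZ=\diag(\mZ_1,\dots,\mZ_d)$ with $\mZ_i\in\C^{n_1\times n_2}$. These matrices form a space of dimension $D=dn_1n_2$. A random set is \emph{Bernoulli with parameter $p$} if it contains each index independently with probability $p$.

The $k$th anti-diagonal of an $n_1\times n_2$ matrix has $w_k=\min\{k,\,n+1-k,\,n_1,\,n_2\}$ entries. Since $\mF$ is unitary,
\begin{equation}\label{eq:orth}
\la\tH(\mX),\tH(\mY)\ra=\sum_{j,k}w_k\,\mX_{j,k}\overline{\mY_{j,k}}.
\end{equation}
Thus $\tH$ is injective, and it sends matrices with disjoint supports to orthogonal matrices.

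For a $d$-block diagonal matrix $\mZ$, let $\mA_{i,k}$ be the mean of the $k$th anti-diagonal of $\mZ_i$, and define $\tHd(\mZ)=\mF^{-1}\mA\in\C^{d\times n}$. Then $\tH\tHd$ replaces every anti-diagonal of every block by its mean, so
\begin{equation}\label{eq:mean}
\la\mZ,\mW\ra=\la\tH\tHd(\mZ),\mW\ra\qquad\text{for all $\mW$ in the range of $\tH$}.
\end{equation}
The squared modulus of a mean is at most the mean of the squared moduli, so
\begin{equation}\label{eq:jensen}
\fro{\tHd(\mZ)}^2=\fro{\mA}^2\le\sum_{i,a,b}\frac{|[\mZ_i]_{a,b}|^2}{w_{a+b-1}}.
\end{equation}

We assume $\mX^\natural\ne\bzero$. Let $\mZ_i^\natural=\mU_i\boldsymbol{\Sigma}_i\mV_i^\tranH$ be compact singular value decompositions of the blocks of $\mZ^\natural$. The blocks may have different ranks, and $r$ denotes their average rank. Put $\mU=\diag(\mU_1,\dots,\mU_d)$ and $\mV=\diag(\mV_1,\dots,\mV_d)$. On $d$-block diagonal matrices, the orthogonal projections onto the tangent space $T$ at $\mZ^\natural$ and onto its complement are
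\begin{equation}\label{eq:PT}
\PT(\mM)=\mU\mU^\tranH\mM+(\mI-\mU\mU^\tranH)\mM\mV\mV^\tranH,\qquad
\PTp(\mM)=(\mI-\mU\mU^\tranH)\mM(\mI-\mV\mV^\tranH).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Exact recovery guarantee}

The hypothesis on $\mZ^\natural$ is that of \cite[Definition 3.1]{CGW}.

\begin{definition}[Average case incoherence]\label{def:incoh}
The matrix $\mZ^\natural$ is $\mu_0$-incoherent on average if, for all $a\in[n_1]$ and $b\in[n_2]$,
\begin{equation}\label{eq:incoh}
u_a:=\frac1d\sum_{i=1}^d\|\ve_a^\tran\mU_i\|_2^2\le\nu
\quad\text{and}\quad
v_b:=\frac1d\sum_{i=1}^d\|\ve_b^\tran\mV_i\|_2^2\le\nu,
\qquad\text{where }\nu=\frac{\mu_0r}{n}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $dn\ge2$ and $\beta\ge1$, let $\mZ^\natural$ be $\mu_0$-incoherent on average, and let $\Omega$ be Bernoulli with parameter
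\begin{equation}\label{eq:p}
p\ge C\beta\,\frac{\mu_0r\log(2n)\log^2(dn)}{n}.
\end{equation}
Then, with probability at least $1-(dn)^{-\beta}$, $\mX^\natural$ is the unique solution of \eqref{eq:program}.
\end{theorem}

\begin{remark}
Since $\log(2n)\le2\log(dn)$, this contains \cite[Theorem 3.1]{CGW}, which assumes $p\gtrsim\mu_0r\log^3(dn)/n$. That theorem is phrased in the variable $\mZ=\tH(\mX)$, which is equivalent because $\tH$ is injective. It is proved there for $n_1=n_2$ and blocks of equal rank. Neither restriction is made here.
\end{remark}

\subsection{Extension to higher dimension}

Now let $\mX^\natural$ be a $d\times n\times s$ array, with $n$ and $s$ odd, and let $\mF$ act on its first index. Let $\calH$ send an $n\times s$ slice $\mY$ to the square two-level Hankel matrix
\[
[\calH(\mY)]_{(a,a'),(b,b')}=\mY_{a+b-1,\,a'+b'-1},\qquad a,b\in[\tfrac{n+1}2],\quad a',b'\in[\tfrac{s+1}2].
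\]
Define $\tH$, $\mZ^\natural$ and \eqref{eq:program} as before. For square blocks, the next result gives the sampling rate stated without proof in \cite[Theorem 3.2]{CGW}. It is proved in Section~\ref{sec:3d}.

\begin{theorem}\label{thm:3d}
There is an absolute constant $C'$ with the following property. Let $dns\ge2$ and $\beta\ge1$, and let \eqref{eq:incoh} hold for all row and column indices with $\nu=\mu_0r/(ns)$. If $\Omega$ is Bernoulli with parameter $p\ge C'\beta\nu\log(2n)\log(2s)\log^2(dns)$, then $\mX^\natural$ is the unique solution of \eqref{eq:program} with probability at least $1-(dns)^{-\beta}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A sufficient condition for exact recovery}

The feasible perturbations of $\mZ^\natural$ form the space
\[
\calN=\{\tH(\mX):\calP_\Omega(\mX)=\bzero\}.
\]
Let $\calM$ consist of $\mU\mV^\tranH$ and the $D$ standard basis matrices of the space of $d$-block diagonal matrices. Every member of $\calM$ has spectral norm $1$.

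\begin{lemma}\label{lem:suff}
Suppose that for all $\mM\in\calM$ and $\mW\in\calN$,
\begin{equation}\label{eq:suff}
|\la\mM,\PT(\mW)\ra|\le\frac13\nuc{\PTp(\mW)}+\frac1{2D}\nuc{\PT(\mW)}.
\end{equation}
Then $\mX^\natural$ is the unique solution of \eqref{eq:program}.
\end{lemma}

\begin{proof}
Fix a nonzero $\mW\in\calN$, and put $g=\max_{\mM\in\calM}|\la\mM,\PT(\mW)\ra|$. Expanding in the standard basis gives $\nuc{\PT(\mW)}\le Dg$. Hence \eqref{eq:suff} yields $g\le\frac13\nuc{\PTp(\mW)}+\frac12g$, that is,
\[
g\le\tfrac23\nuc{\PTp(\mW)}.
\]
In particular $\PTp(\mW)\ne\bzero$, since otherwise $g=0$ and $\PT(\mW)=\bzero$ as well.

Let $\mQ$ be obtained from $\PTp(\mW)$ by replacing its nonzero singular values by $1$. By \eqref{eq:PT}, $\mU^\tranH\mQ=\bzero$ and $\mQ\mV=\bzero$, so $\opn{\mU\mV^\tranH+\mQ}\le1$. Therefore
\begin{align*}
\nuc{\mZ^\natural+\mW}&\ge\Real\la\mU\mV^\tranH+\mQ,\mZ^\natural+\mW\ra
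=\nuc{\mZ^\natural}+\Real\la\mU\mV^\tranH,\PT(\mW)\ra+\nuc{\PTp(\mW)}\\
&\ge\nuc{\mZ^\natural}-g+\nuc{\PTp(\mW)}>\nuc{\mZ^\natural}.
\end{align*}
Since $\tH$ is injective, the claim follows.
\end{proof}

\subsection{Constructing the golfing sequence}

Set
\[
N=dn,\qquad \ell=(\beta+8)\log N,\qquad t_0=\lceil\log_4(2D)\rceil,\qquad q=1-(1-p)^{1/t_0}.
\]
We may take $\Omega=\Omega_1\cup\dots\cup\Omega_{t_0}$, where the $\Omega_t$ are independent and Bernoulli with parameter $q$. The union bound gives $q\ge p/t_0$.

For $\mX\in\C^{d\times n}$, let $\calS(\mX)$ be the result of setting to zero every entry of modulus greater than $\sqrt{q/\ell}\,\fro{\mX}$. Starting from any $\mM_0\in\calM$, define for $t=1,\dots,t_0$
\begin{equation}\label{eq:golf}
\mX_t=\tHd\PT(\mM_{t-1}),\qquad
\mM_t=\tH\big(\mX_t-q^{-1}\calP_{\Omega_t}\calS(\mX_t)\big).
\end{equation}
Let $\mW\in\calN$. The matrix subtracted from $\mX_t$ is supported on $\Omega$, so its image under $\tH$ is orthogonal to $\mW$ by \eqref{eq:orth}. Together with \eqref{eq:mean}, this gives
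\[
\la\mM_{t-1},\PT(\mW)\ra=\la\PT(\mM_{t-1}),\mW\ra=\la\tH(\mX_t),\mW\ra=\la\mM_t,\mW\ra.
\]
Splitting $\mW=\PTp(\mW)+\PT(\mW)$ on the right and iterating, we obtain
\begin{equation}\label{eq:telescope}
\la\mM_0,\PT(\mW)\ra=\sum_{t=1}^{t_0}\la\mM_t,\PTp(\mW)\ra+\la\mM_{t_0},\PT(\mW)\ra
\qquad\text{for all }\mW\in\calN.
\end{equation}

\subsection{Bounding the sequence and completing the proof}

There is one lemma for each half of \eqref{eq:golf}. Write $\Lambda=3+2\log n$.

\begin{lemma}\label{lem:project}
Under \eqref{eq:incoh}, every $d$-block diagonal matrix $\mM$ satisfies
\[
\fro{\tHd\PT(\mM)}^2\le4d\nu\Lambda\,\opn{\mM}^2.
\]
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $\mX\in\C^{d\times n}$ be fixed, and let $\Gamma$ be Bernoulli with parameter $q$. With probability at least $1-4Ne^{-\ell}$,
\[
\big\|\tH\big(\mX-q^{-1}\calP_\Gamma\calS(\mX)\big)\big\|^2\le\frac{18\ell}{dq}\,\fro{\mX}^2.
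\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $D\le N^2$ and $N\ge2$, we have $t_0\le4\log N$. Also $\ell\le9\beta\log N$ and $\Lambda\le5\log(2n)$. Thus \eqref{eq:p} with $C=2^{18}$ gives $q\ge p/t_0\ge1152\,\nu\Lambda\ell$.

Fix $\mM_0\in\calM$ and $t\in[t_0]$. The matrix $\mX_t$ is determined by $\Omega_1,\dots,\Omega_{t-1}$, so it is independent of $\Omega_t$. By the two lemmas, with probability at least $1-4Ne^{-\ell}$,
\[
\opn{\mM_t}^2\le\frac{18\ell}{dq}\cdot4d\nu\Lambda\,\opn{\mM_{t-1}}^2\le\frac1{16}\opn{\mM_{t-1}}^2.
\]
There are at most $(D+1)t_0\le4N^3$ pairs $(\mM_0,t)$. So, except with probability $16N^4e^{-\ell}\le N^{-\beta}$, we have $\opn{\mM_t}\le4^{-t}$ for all of them. Since $\sum_{t\ge1}4^{-t}=1/3$ and $4^{-t_0}\le1/(2D)$, the identity \eqref{eq:telescope} then gives \eqref{eq:suff}. Lemma~\ref{lem:suff} completes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:project} and \ref{lem:sample} and of Theorem~\ref{thm:3d}}\label{sec:lemmas}

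\subsection{Proof of Lemma~\ref{lem:project}}

\begin{proof}
Assume $\opn{\mM}=1$, and write $\mM^{(i)}$ for the $i$th block of $\mM$. For $a\in[n_1]$ and $b\in[n_2]$ we have $w_{a+b-1}\ge\min\{a,\,n_1+1-a,\,n_2\}$, so
\begin{equation}\label{eq:weights}
\frac1{w_{a+b-1}}\le\lambda_a:=\frac1a+\frac1{n_1+1-a}+\frac1{n_2}.
\end{equation}
Row $a$ of $\mU_i\mU_i^\tranH\mM^{(i)}$ has norm at most $\|\ve_a^\tran\mU_i\|_2$. Moreover $\sum_au_a=r=\sum_bv_b\le n_2\nu$. Hence \eqref{eq:jensen} and \eqref{eq:incoh} give
\[
\frac1d\fro{\tHd(\mU\mU^\tranH\mM)}^2\le\sum_{a=1}^{n_1}\lambda_au_a
\le2\nu\sum_{a=1}^{n_1}\frac1a+\frac r{n_2}\le\nu\Lambda.
\]
Similarly, column $b$ of $(\mI-\mU_i\mU_i^\tranH)\mM^{(i)}\mV_i\mV_i^\tranH$ has norm at most $\|\ve_b^\tran\mV_i\|_2$. Exchanging rows and columns therefore gives the same bound for the second term of $\PT(\mM)$ in \eqref{eq:PT}. The triangle inequality finishes the proof.
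\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}

\begin{proof}
We first reduce the spectral norm to scalar sums. The matrix $\calH(\vy)$ is a corner of the $n\times n$ matrix $(\vy_{a+b-1})_{a,b\in[n]}$, with indices taken modulo $n$. The latter is a circulant with its columns reversed, so its singular values are $|\sum_k\vy_ke^{2\pi\imath mk/n}|$ for $m\in[n]$. Apply this to each row of $\mF\mY$, and use $|z|\le\sqrt2\max\{|\Real z|,|\Real(\imath z)|\}$. We obtain
\begin{equation}\label{eq:scalar}
\opn{\tH(\mY)}\le\sqrt{2/d}\;\max_{\Phi\in\calF}\,\Real\sum_{j,k}\Phi_{j,k}\mY_{j,k}
\qquad\text{for all }\mY\in\C^{d\times n},
\end{equation}
where $\calF$ consists of the matrices $\Phi_{j,k}=\zeta\sqrt d\,\mF_{i,j}e^{2\pi\imath mk/n}$ with $i\in[d]$, $m\in[n]$ and $\zeta\in\{\pm1,\pm\imath\}$. There are at most $4N$ of them, and all their entries have modulus $1$.

By homogeneity, assume $\fro{\mX}=1$. Put $\tau=\sqrt{q/\ell}$ and $\mS=\calS(\mX)$, and let $\delta_{j,k}$ be the indicator of $(j,k)\in\Gamma$. Fix $\Phi\in\calF$. The error $\mY=\mX-q^{-1}\calP_\Gamma(\mS)$ satisfies
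\begin{equation}\label{eq:split}
\Real\sum_{j,k}\Phi_{j,k}\mY_{j,k}\le\sum_{|\mX_{j,k}|>\tau}|\mX_{j,k}|+\sum_{j,k}\xi_{j,k},
\qquad\xi_{j,k}=\Big(1-\frac{\delta_{j,k}}q\Big)\Real(\Phi_{j,k}\mS_{j,k}).
\end{equation}
The first sum on the right is at most $\fro{\mX}^2/\tau=1/\tau$.

For the second sum, let $\theta=q/\tau=\ell\tau$. The $\xi_{j,k}$ are independent with mean zero, and
\[
|\theta\xi_{j,k}|\le\frac{\theta\tau}{q}=1,\qquad
\sum_{j,k}\mathbb{E}(\theta\xi_{j,k})^2\le\frac{\theta^2}{q}=\ell.
\]
Since $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\mathbb{E}\exp\Big(\theta\sum_{j,k}\xi_{j,k}\Big)\le\prod_{j,k}\big(1+\mathbb{E}(\theta\xi_{j,k})^2\big)\le e^{\ell}.
\]
By Markov's inequality, $\sum_{j,k}\xi_{j,k}$ exceeds $2\ell/\theta=2/\tau$ with probability at most $e^{-\ell}$.

Thus, except with probability $4Ne^{-\ell}$, the left side of \eqref{eq:split} is at most $3/\tau$ for every $\Phi\in\calF$. Then \eqref{eq:scalar} gives $\opn{\tH(\mY)}^2\le18/(d\tau^2)=18\ell/(dq)$.
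\end{proof}

\subsection{Proof of Theorem~\ref{thm:3d}}\label{sec:3d}

\begin{proof}
The indices $a$, $b$ and $k$ become pairs, and the weight of $(k,k')$ is the product of the weights $w_k$ and $w'_{k'}$ of the two levels. With this reading, Section~\ref{sec:prelim} is unchanged.

In \eqref{eq:weights}, the bound becomes the product $\lambda_a\lambda'_{a'}$ of the bounds for the two levels. As both levels are square, $\sum_a\lambda_a\le3+2\log n$ and $\sum_{a'}\lambda'_{a'}\le3+2\log s$. So Lemma~\ref{lem:project} holds with $\Lambda=(3+2\log n)(3+2\log s)$.

Up to a permutation of columns, a two-level Hankel matrix is a submatrix of a two-level circulant, whose singular values are the moduli of the two-dimensional Fourier sums of the slice. So \eqref{eq:scalar} and Lemma~\ref{lem:sample} hold with $N=dns$. The dimension $D$ of the space of block diagonal matrices is still at most $N^2$, and Section~\ref{sec:proof} applies with $C'=5C$.
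\end{proof}

\end{document}
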